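\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RCCD}{\mathcal{RCCD}}
\newcommand{\ins}[1]{\curvearrowright_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{The Marie--Yeats chord diagram expansion from a single recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Marie and Yeats which solves a Dyson--Schwinger equation by a sum over rooted connected chord diagrams. It uses only the classical root-share decomposition and the product rule for derivatives.
\end{abstract}

\maketitle

\section{Introduction}

Dyson--Schwinger equations determine the Green functions of a quantum field theory recursively, and in some cases the recursion can be solved by a sum over combinatorial objects. This paper concerns the equation
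\begin{equation}\label{DSE}
G(x,L)=1-x\,G\left(x,\frac{d}{d(-\rho)}\right)^{-1}(e^{-L\rho}-1)F(\rho)\Big|_{\rho=0},
\qquad F(\rho)=\sum_{j\geq 0}f_j\rho^{j-1}.
\end{equation}
Marie and Yeats \cite[Theorem 4.13]{MY} proved that its solution is
\begin{equation}\label{expansion}
G(x,L)=1-\sum_{i\geq 1}\frac{(-L)^i}{i!}\sum_{\substack{C\in\RCCD\\ b(C)\geq i}}x^{|C|}f_Cf_{b(C)-i}.
\end{equation}
Here $\RCCD$ is the set of rooted connected chord diagrams, $b(C)$ is the position of the first terminal chord of $C$, and the monomial $f_C$ records the gaps between terminal chords. Section~\ref{RCCD section} has the definitions.

The original proof needs two recurrences. The first comes directly from the root-share decomposition, and is matched with the renormalization group equation quoted from \cite{Ythesis}. The second is much harder, and is obtained by encoding chord diagrams as labelled binary trees. Hihn and Yeats \cite{HY} extended this approach to more general equations, and Courtiel, Yeats and Zeilberger \cite{CYZ} explained the second recurrence through a bijection with bridgeless maps. Nabergall \cite{Nab} gave the most direct proof known to us, by decomposing a diagram into shuffled connected subdiagrams around a distinguished subdiagram with one terminal chord. Balduf et al.\ \cite{tubings} solve the equation by tubings of rooted trees and recover \eqref{expansion} by a bijection. Each of these proofs builds a combinatorial structure beyond the root-share decomposition.

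We show that no further structure is needed. Alongside the series $G$ defined by \eqref{expansion}, consider
\[
A(x,L)=\sum_{C\in\RCCD}x^{|C|}f_C\,\frac{(-L)^{b(C)-1}}{(b(C)-1)!}.
\]
The root-share decomposition shows that $A$ and $G$ satisfy the same first order differential equation. The product rule then gives $AG=x$, and substituting $A$ for $x/G$ in \eqref{DSE} finishes the proof.

The ingredients are known. The decomposition goes back to Nijenhuis and Wilf \cite{NW}, and its effect on $b(C)$ and $f_C$, together with the differential equation for $G$, is in \cite[Section 4.1]{MY}. We prove all of this again below. Multiplying solutions of renormalization group equations is a standard device in physics; for its role in Dyson--Schwinger equations see Bellon and Russo \cite{BR} and Olson-Harris and Yeats \cite{OHY}. Nabergall \cite{Nab} also studies when solutions of equations like \eqref{DSE} satisfy the differential equation. Our contribution is to apply the device to the pair $A$, $G$, so that the easy recurrence of \cite{MY} implies the hard one.

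\medskip

Section~\ref{DSE section} fixes the formal meaning of \eqref{DSE}. Section~\ref{RCCD section} introduces chord diagrams and their decomposition, and Section~\ref{rec section} proves the theorem. Section~\ref{conclusion section} reads off two known identities, one of them the hard recurrence. Appendix~\ref{obj appendix} lists the smallest diagrams.

\section{Dyson--Schwinger equations}\label{DSE section}

Equation \eqref{DSE} describes a one-loop propagator graph inserted into itself repeatedly along one edge; see \cite{BK} and \cite[Chapter 3]{Ythesis}. As in \cite{MY}, we treat it as an equation between formal series.

Let the $f_j$ be arbitrary elements of a commutative $\mathbb{Q}$-algebra $R$, for instance indeterminates. Series in $x$ and $L$ are taken in $R[L][[x]]$. Such a series becomes a differential operator when $L$ is replaced by $d/d(-\rho)=-d/d\rho$. This substitution respects products, so the inverse operator in \eqref{DSE} is the one obtained from the series $1/G$. The equation has exactly one solution, since it forces $G=1+O(x)$ and expresses each further coefficient in $x$ through the earlier ones.

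If $\Phi=\sum_{n\geq0}\phi_n(x)(-L)^n/n!$, then its operator is $\sum_{n\geq 0}\frac{\phi_n}{n!}\frac{d^n}{d\rho^n}$. Hence
\begin{equation}\label{action}
\begin{split}
\Phi\left(x,\frac{d}{d(-\rho)}\right)(e^{-L\rho}-1)F(\rho)\Big|_{\rho=0}
&=\sum_{n\geq0}\phi_n\,[\rho^n]\sum_{i\geq1}\sum_{j\geq0}\frac{(-L)^i}{i!}f_j\rho^{i+j-1}\\
&=\sum_{i\geq1}\frac{(-L)^i}{i!}\sum_{j\geq0}f_j\,\phi_{i+j-1}.
\end{split}
\end{equation}

\section{Rooted chord diagrams}\label{RCCD section}

\subsection{Chord diagrams}

We use the definitions of \cite{MY}, with the circle cut just before the root and laid out as a line.

\begin{definition}
A \textbf{rooted chord diagram} $C$ with $|C|=n\geq1$ chords is a partition of the points $1,\dots,2n$ into pairs $(u,v)$, $u<v$, called chords. The \textbf{root} is the chord containing $1$. The \textbf{intervals} of $C$ are the $2n-1$ spaces between consecutive points.

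Chords $(u,v)$ and $(u',v')$ \textbf{cross} if $u<u'<v<v'$. The \textbf{intersection graph} has the chords as vertices, and an edge directed from $(u,v)$ to $(u',v')$ for each such crossing. The diagram is \textbf{connected} if this graph is connected when directions are ignored. A chord is \textbf{terminal} if it has no outgoing edge.
\end{definition}

Any nonempty set of chords of $C$ is regarded as a diagram by keeping the order of its points. For $C\in\RCCD$, the \textbf{pieces} of $C$ are the connected components left when the root is deleted, ordered by their first points.

\begin{definition}
The \textbf{intersection order} of $C\in\RCCD$ lists the root first and then the pieces one after another, each in its own intersection order. If the terminal chords occupy positions $t_1<\dots<t_k$ in this list, put
\[
b(C)=t_1,\qquad f_C=f_0^{|C|-k}\prod_{j=2}^k f_{t_j-t_{j-1}}.
\]
\end{definition}

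The root is terminal only when $|C|=1$, so this is the only case with $b(C)=1$. A chord in a piece is terminal in $C$ exactly when it is terminal in that piece, because the only other chord which can cross it is the root, and the root starts earlier. By induction it follows that the last chord in the intersection order is terminal.

\subsection{Decomposition}

\begin{definition}
Let $C_1,C_2\in\RCCD$ and $1\leq m\leq 2|C_2|-1$. The diagram $C_1\ins{m}C_2$ is formed by placing the first point of $C_1$ before $C_2$, and all other points of $C_1$, in order, in the $m$th interval of $C_2$.
\end{definition}

\begin{lemma}[Root-share decomposition \cite{NW,MY}]\label{decomposition}
The map $(C_1,m,C_2)\mapsto C_1\ins{m}C_2$ is a bijection onto the connected diagrams with at least two chords. The pieces of $C_1\ins{m}C_2$ are $C_2$ followed by the pieces of $C_1$.
\end{lemma}

\begin{proof}
Let $C=C_1\ins{m}C_2$. As $C_2$ is connected, one of its chords passes over its $m$th interval, and this chord crosses the root of $C_1$. No other chord of $C_1$ crosses a chord of $C_2$. So $C$ is connected and has the stated pieces. In particular $C$ determines $C_2$, and with it $C_1$ and $m$.

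Conversely, let $C$ be connected with $|C|\geq2$ and root $(1,p)$. Let $C_2$ be its first piece and let $C_1$ consist of the remaining chords. The root crosses a chord of every piece. Hence $C_1$ is connected, and $p$ lies in an interval of $C_2$, say the $m$th. It remains to show that every later piece $K$ lies in this interval.

Take a chord $(u,v)$ of $K$. Each chord of $C_2$ has both ends between $u$ and $v$ or has neither, and a chord of the first kind cannot cross one of the second. Since $C_2$ is connected and starts before $u$, all its chords are of the second kind. Thus no point of $C_2$ lies between the ends of a chord of $K$. Since $K$ is connected, no point of $C_2$ lies between the first and last points of $K$. But $p$ does lie between them, so $K$ is in the same interval of $C_2$ as $p$.
\end{proof}

\subsection{An example}

\begin{example}
The diagram $C=\{(1,4),(2,7),(3,5),(6,8)\}$ has pieces $\{(2,7),(6,8)\}$ and $\{(3,5)\}$. Its intersection order is $(1,4),(2,7),(6,8),(3,5)$, and the last two chords are terminal. So $b(C)=3$ and $f_C=f_0^2f_1$. It decomposes as $C_1\ins{1}C_2$ with $C_1=\{(1,4),(3,5)\}$ and $C_2=\{(2,7),(6,8)\}$.
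\end{example}

\section{Recurrences}\label{rec section}

For $n\geq0$ and $i\geq1$ define
\begin{equation}\label{a and g}
a_n=\sum_{\substack{C\in\RCCD\\ b(C)=n+1}}x^{|C|}f_C,
\qquad\quad
g_i=\sum_{\substack{C\in\RCCD\\ b(C)\geq i}}x^{|C|}f_Cf_{b(C)-i}=\sum_{j\geq0}f_j\,a_{i+j-1}.
\end{equation}
Throughout this section $A$ and $G$ denote the chord diagram series of the introduction, that is,
\[
A=\sum_{n\geq0}a_n\frac{(-L)^n}{n!},\qquad\quad G=1-\sum_{i\geq1}g_i\frac{(-L)^i}{i!}.
\]
Since $b(C)\leq|C|$ we have $a_n=O(x^{n+1})$ and $g_i=O(x^i)$, so each power of $x$ occurs in only finitely many terms of these sums.

\subsection{The root-share recurrence}

Let $D$ be the operator $g_1\cdot\left(2x\partial_x-1\right)$.

\begin{prop}\label{recurrence}
We have $a_0=x$, and $a_{n+1}=Da_n$ for all $n\geq0$.
\end{prop}

This is a form of \cite[Proposition 4.1]{MY}. Setting every $f_j=1$ and summing over $n$ gives Stein's recurrence \cite{Stein} for the number of connected diagrams, in the version of \cite{NW}. For the proof we follow $b(C)$ and $f_C$ through the decomposition, as in \cite[Lemma 4.2]{MY}.

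\begin{lemma}\label{weights}
If $C=C_1\ins{m}C_2$, then $b(C)=b(C_2)+1$ and $f_C=f_{C_1}f_{b(C_1)-1}f_{C_2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{decomposition}, the intersection order of $C$ lists the root, then $C_2$, then the rest of $C_1$. Position $t$ of $C_2$ becomes position $t+1$, and position $t\geq2$ of $C_1$ becomes position $t+|C_2|$. Each of these chords is terminal in $C$ exactly when it was terminal before, and the root of $C$ is not terminal. So $b(C)=b(C_2)+1$.

If $|C_1|=1$, then $C$ has the gaps of $C_2$ and one more nonterminal chord. Thus $f_C=f_0f_{C_2}$, as required. If $|C_1|>1$, the nonterminal chords of $C$ are those of $C_1$ and $C_2$. Its gaps are those of $C_1$ and $C_2$ and one more, running from the last chord of $C_2$ to the first terminal chord of $C_1$. This gap is $(b(C_1)+|C_2|)-(|C_2|+1)=b(C_1)-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recurrence}]
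Only the diagram with one chord has $b(C)=1$, so $a_0=x$. By Lemmas~\ref{decomposition} and~\ref{weights},
\[
a_{n+1}=\Biggl(\sum_{C_1\in\RCCD}x^{|C_1|}f_{C_1}f_{b(C_1)-1}\Biggr)
\Biggl(\sum_{\substack{C_2\in\RCCD\\ b(C_2)=n+1}}(2|C_2|-1)\,x^{|C_2|}f_{C_2}\Biggr)=Da_n.\qedhere
\]
\end{proof}

\subsection{A product identity}

\begin{prop}\label{product}
$AG=x$.
\end{prop}

\begin{proof}
Proposition~\ref{recurrence} says that $-\partial_LA=DA$. By \eqref{a and g} and linearity it also gives $g_{i+1}=Dg_i$ for $i\geq1$. Together with $D1=-g_1$, this says that $-\partial_LG=DG$. By the product rule,
\[
-\partial_L(AG)=(DA)\,G+A\,(DG)=2g_1\,(x\partial_x-1)(AG).
\]
Writing $AG=\sum_{n\geq0}w_n(x)(-L)^n/n!$, we obtain $w_{n+1}=2g_1(x\partial_x-1)w_n$. Now $w_0=a_0=x$ and $(x\partial_x-1)x=0$, so $w_n=0$ for all $n\geq1$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Marie and Yeats]\label{main}
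The unique solution of the Dyson--Schwinger equation \eqref{DSE} is $G(x,L)=1-\sum_{i\geq1}\gamma_i(x)L^i$, where
\[
\gamma_i(x)=\frac{(-1)^i}{i!}\sum_{\substack{C\in\RCCD\\ b(C)\geq i}}x^{|C|}f_Cf_{b(C)-i}.
\]
\end{thm}

\begin{proof}
This is the series $G$ of the present section, so $x/G=A$ by Proposition~\ref{product}. By \eqref{action} with $\Phi=A$, and then \eqref{a and g}, the right side of \eqref{DSE} equals
\[
1-\sum_{i\geq1}\frac{(-L)^i}{i!}\sum_{j\geq0}f_j\,a_{i+j-1}
=1-\sum_{i\geq1}\frac{(-L)^i}{i!}\,g_i=G.
\]
Uniqueness was noted in Section~\ref{DSE section}.
\end{proof}

\section{Consequences and conclusions}\label{conclusion section}

\subsection{The tree recurrence}

Taking the coefficient of $(-L)^j/j!$ in $AG=x$ gives
\begin{equation}\label{tree recurrence}
a_j=\sum_{\ell=1}^{j}\binom{j}{\ell}g_\ell\,a_{j-\ell}\qquad(j\geq1).
\end{equation}
The coefficient of $x^{i+1}$ in \eqref{tree recurrence} is exactly \cite[Proposition 4.3]{MY}, the recurrence for which the binary trees were introduced. There the binomial coefficient counts shuffles of leaf labels; here it comes from multiplying two exponential series. Our argument does not supply a bijection for \eqref{tree recurrence}. For bijective explanations, and for more general equations, see \cite{CYZ,Nab,tubings}.

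\subsection{The anomalous dimension}

Proposition~\ref{recurrence} gives $a_n=D^nx$. So \eqref{a and g} becomes a closed equation for the anomalous dimension $\gamma_1=-g_1$:
\[
g_1=\sum_{j\geq0}f_j\bigl(g_1\,(2x\partial_x-1)\bigr)^j\,x.
\]
Up to conventions, this is the known equation obtained by substituting the renormalization group operator into $\rho F(\rho)$; see \cite{KY} and \cite[Section 2.4]{Balduf}. Its $j$th term is the contribution of the diagrams whose first terminal chord is in position $j+1$.

\appendix

\section{Small diagrams}\label{obj appendix}

The connected diagrams with at most three chords are listed below, with their chords in intersection order.
\[
\begin{array}{l|c|c|c}
C & \text{terminal positions} & b(C) & f_C\\ \hline
(1,2) & 1 & 1 & 1\\
(1,3),(2,4) & 2 & 2 & f_0\\
(1,3),(2,5),(4,6) & 3 & 3 & f_0^2\\
(1,4),(2,5),(3,6) & 3 & 3 & f_0^2\\
(1,5),(2,4),(3,6) & 3 & 3 & f_0^2\\
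(1,4),(2,6),(3,5) & 2,3 & 2 & f_0f_1
\end{array}
\]
Modulo $x^4$ they give
\begin{align*}
a_0&=x, & g_1&=f_0x+f_0f_1x^2+(f_0f_1^2+3f_0^2f_2)x^3,\\
a_1&=f_0x^2+f_0f_1x^3, & g_2&=f_0^2x^2+4f_0^2f_1x^3,\\
a_2&=3f_0^2x^3, & g_3&=3f_0^3x^3,
\end{align*}
in agreement with the cases $a_1=g_1a_0$ and $a_2=2g_1a_1+g_2a_0$ of \eqref{tree recurrence}.

\begin{thebibliography}{99}

\bibitem{Balduf}
P.-H. Balduf.
\newblock Dyson--Schwinger equations in minimal subtraction.
\newblock arXiv:2109.13684.

\bibitem{tubings}
P.-H. Balduf, A. Cantwell, K. Ebrahimi-Fard, L. Nabergall, N. Olson-Harris, and K. Yeats.
\newblock Tubings, chord diagrams, and Dyson--Schwinger equations.
\newblock arXiv:2302.02019.

\bibitem{BR}
M.~P. Bellon and E.~I. Russo.
\newblock Resurgent analysis of Ward--Schwinger--Dyson equations.
\newblock arXiv:2011.13822.

\bibitem{BK}
D.~J. Broadhurst and D. Kreimer.
\newblock Exact solutions of Dyson--Schwinger equations for iterated one-loop integrals and propagator-coupling duality.
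\newblock {\em Nucl. Phys. B}, 600:403--422, 2001.

\bibitem{CYZ}
J. Courtiel, K. Yeats, and N. Zeilberger.
\newblock Connected chord diagrams and bridgeless maps.
\newblock {\em Electron. J. Combin.}, 26(4):P4.37, 2019.
\newblock arXiv:1611.04611.

\bibitem{HY}
M. Hihn and K. Yeats.
\newblock Generalized chord diagram expansions of Dyson--Schwinger equations.
\newblock arXiv:1602.02550.

\bibitem{KY}
D. Kreimer and K. Yeats.
\newblock An \'etude in non-linear Dyson--Schwinger equations.
\newblock {\em Nucl. Phys. B Proc. Suppl.}, 160:116--121, 2006.

\bibitem{MY}
N. Marie and K. Yeats.
\newblock A chord diagram expansion coming from some Dyson--Schwinger equations.
\newblock {\em Commun. Number Theory Phys.}, 7(2):251--291, 2013.
\newblock arXiv:1210.5457.

\bibitem{Nab}
L. Nabergall.
\newblock The combinatorics of a tree-like functional equation for connected chord diagrams.
\newblock arXiv:2104.02296.

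\bibitem{NW}
A. Nijenhuis and H.~S. Wilf.
\newblock The enumeration of connected graphs and linked diagrams.
\newblock {\em J. Combin. Theory Ser. A}, 27:356--359, 1979.

\bibitem{OHY}
N. Olson-Harris and K. Yeats.
\newblock The algebraic structure of Dyson--Schwinger equations with multiple insertion places.
\newblock arXiv:2501.12350.

\bibitem{Stein}
P.~R. Stein.
\newblock On a class of linked diagrams, I. Enumeration.
\newblock {\em J. Combin. Theory Ser. A}, 24:357--366, 1978.

\bibitem{Ythesis}
K. Yeats.
\newblock {\em Growth estimates for Dyson--Schwinger equations}.
\newblock PhD thesis, Boston University, 2008.
\newblock arXiv:0810.2249.

\end{thebibliography}

\end{document}
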